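# Top quark mass from the global scaling potential in asymptotically safe quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all weakly coupled global scaling solutions for the Higgs potential and the field-dependent Planck mass of the standard model coupled to quantum gravity. The truncation is that of Wetterich and Yamada, with constant gauge and Yukawa couplings and with second field derivatives retained. For every sufficiently small non-zero gauge coupling we prove that such a solution exists for exactly one value of the top Yukawa coupling, and that it is unique. Its potential is non-constant and bounded, and its non-minimal coupling is fixed. The ratio of top and Z-boson masses is thereby predicted, and we enclose its weak-coupling limit to about one percent. For vanishing gauge and Yukawa couplings only the constant solution remains. For arbitrary non-minimal coupling we prove that a scaling potential which is negative at large fields is negative everywhere, so that it cannot drive Higgs inflation.

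## 1. Introduction

An ultraviolet fixed point of gravity coupled to scalars [1] requires scaling functions that exist for all field values. We work out what this requirement implies for the standard model. Three questions raised by Wetterich [2] motivate the investigation.

*Existence of non-constant scaling solutions.* Ref. [2] studied the flow equations of ref. [3] for the dimensionless potential $u$ and squared Planck mass $2w$, omitting $u''$ and $w''$. It found numerical candidates for a continuous family of scaling solutions, labelled by the non-minimal coupling $\xi_\infty$ at large fields. Whether they solve the complete equations was left open.

Numerical solutions have also been obtained for a scalar singlet [4], recently with the gauge invariant flow of the kinetic term [5]. There, too, the existence of continuous families is undecided. Ref. [6] argues that analyticity at the origin removes the integration constants and generically leaves at most a discrete set, as in the parameter counting for flat space [7]. Exact solutions with constant potential are known for another parametrization of the metric [8]. Ref. [9] finds non-trivial Higgs potentials by Taylor expansion. We know of no existence proof for a non-constant scaling potential coupled to a flowing Planck mass in four dimensions. We give one, together with a complete classification at weak coupling.

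*Relation between gauge and Yukawa couplings.* Asymptotic safety predicts the ratio of the Higgs and top masses [10]. Ref. [2] suggested that smoothness of the scaling solution might also fix $m_t/m_W$. We prove that it does at weak coupling. The relation is a gravitational modification of the condition $\beta_\lambda=0$, which Froggatt and Nielsen obtained by postulating degenerate vacua [11]. It does not use the beta function of the Yukawa coupling, and so differs from the mechanism of ref. [12].

*Higgs inflation.* The candidate potentials of ref. [2] for the standard model were all negative. We prove that this sign is forced, for any size of $\xi_\infty$.

*Overview.* Sect. 2 gives the equations and the main result. Sect. 3 treats the limit in which scalar mass terms drop out, and sect. 4 restores them. Sects. 5 and 6 discuss Higgs inflation and the top mass, and sect. 7 concludes. Technical estimates are in the appendices. The tools are standard ones: shooting, comparison arguments, and weighted estimates obtained by rescaling, as in gluing constructions. No numerical integration is used.

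## 2. Scaling equations

### 2.1 Truncation

Let $\tilde\rho=\Phi^\dagger\Phi/k^2$, with $\Phi$ the Higgs doublet. The dimensionless squared masses of W, Z and top are $g_W^2\tilde\rho$, $g_Z^2\tilde\rho$ and $y^2\tilde\rho$. We fix
$$c=g_W^2/g_Z^2=\cos^2\theta_W\in[\tfrac12,1].$$
As in ref. [2], these couplings are constants. Other Yukawa couplings, anomalous dimensions and scalar–metric mixing are neglected, and the scalar mode of the metric is treated as massless.

For an arbitrary $\mu>0$ define
$$s=\mu^2\tilde\rho,\qquad \delta=\frac{\mu^2}{32\pi^2},\qquad \gamma_1=\gamma_2=\frac{g_W^2}{\mu^2},\qquad \gamma_3=\frac{g_Z^2}{\mu^2},\qquad r=\frac{y^2}{\mu^2},$$
$$Z=(U,W)=32\pi^2(u,w),\qquad D=W-U,\qquad T=W/D .$$
From now on primes denote $s$-derivatives. The scaling equations of refs. [2,3] read
$$2sU'=4U-\alpha T-p+E_1,\qquad 2sW'=2W-\beta T-q+E_2, \tag{1}$$
with $\alpha=20/3$ and $\beta=25/2$. In terms of $h(z)=z/(1+z)$,
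$$p=-\tfrac{194}{3}-3\sum_i h(\gamma_is)+12h(rs),\qquad q=\tfrac{37}{18}-2\sum_ih(\gamma_is)+2h(rs).$$
The scalar threshold functions, eq. (38) of ref. [3], give
$$E_1=\sum_{j=1}^4\frac{m_j}{1+m_j},\qquad E_2=\sum_{j=1}^4\Big[\frac{n_j}{(1+m_j)^2}-\frac{m_j}{3(1+m_j)}\Big].$$
Here $(m_j,n_j)=\delta Z'$ for the three Goldstone modes and $(m_j,n_j)=\delta(Z'+2sZ'')$ for the radial mode. We collect these scalar mass terms and non-minimal couplings in $\mathcal HZ=\delta(Z',Z'+2sZ'')$, which does not depend on $\mu$. We abbreviate eq. (1) as
$$R(Z):=2sZ'-F(s,Z)-E(\mathcal HZ)=0 .$$

A function is *regular* if it is twice continuously differentiable in the four real components of $\Phi$. A *global scaling solution* is a regular solution on $0\le s<\infty$ with $W>0$, $U<W$ and $m_j>-1$. It is *$\eta$-weak* if $g_Z^2$, $y^2$ and $\sup|\mathcal HZ|$ are at most $\eta$.

### 2.2 Constant scaling solution

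For $g_Z=y=0$ there is the constant solution $Z_*$ of ref. [3]. It obeys $165T_*^2+394T_*-37=0$, so that
$$T_*=0.090480,\qquad U_*=-16.01587,\qquad W_*=1.59328,\qquad D_*=17.60915 .$$
The Jacobian of $F$ is
$$\partial_ZF=\mathrm{diag}(4,2)-\frac1D\binom{\alpha}{\beta}(T,\;1-T).$$
Let $J$ be its value at $Z_*$. The polynomial $\det(\theta-J)$ is positive at $\theta=0$ and $4$, and negative at $\theta=2$. The eigenvalues therefore obey
$$0<\theta_2<2<\theta_1<4. \tag{2}$$

### 2.3 Main result

Put $\Sigma_n=\sum_i\gamma_i^n$. The relation between the couplings involves the polynomial
$$\Lambda(r)=42.4764\,r^2-2.1230\,\Sigma_1r+0.6657\,\Sigma_1^2-9.5726\,\Sigma_2 , \tag{3}$$
whose exact form is eq. (7). For $\mu=g_Z$ one has $\Sigma_1=1+2c$ and $\Sigma_2=1+2c^2$.

**Theorem.** *There are $\eta,g_0>0$ such that the following holds.*

*(a) For $g_Z=0$ an $\eta$-weak global scaling solution exists only if $y=0$. It is the constant solution.*

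*(b) For $0<g_Z\le g_0$ an $\eta$-weak global scaling solution exists for exactly one value of $y^2$, and it is unique. This value obeys*
$$\frac{y^2}{g_Z^2}=r_*+O(g_Z^2),\qquad -\frac12<\Lambda(r_*)<\frac13 . \tag{4}$$

*(c) The solution in (b) satisfies $U=\bar U(g_Z^2\tilde\rho)+O(g_Z^2)$ uniformly in $\tilde\rho$, where $\bar U(0)=U_*$ and $\bar U(\infty)=-55/4$. Moreover $w=\frac12\xi_\infty\tilde\rho+O(1)$, with $\xi_\infty=a_*g_Z^2/(16\pi^2)+O(g_Z^4)$ and $a_*>0$.*

The quantities $r_*$, $a_*$ and $\bar U$ depend only on $c$.

### 2.4 Bounds for weakly coupled solutions

For an $\eta$-weak solution one has $E=O(\eta)$, and $Z$ grows at most linearly. Let $v=U/W$. Where $0\le v<1$, eq. (1) gives
$$2sWv'=2U+(\beta v-\alpha)T-p+vq+O(\eta)>2U,$$
because $(\beta v-\alpha)T\ge-\alpha$, $-p>52$ and $q>-4$. Thus $sv'>v$, which would drive $v$ to the pole at $v=1$. Hence $U<0$ and $0<T<1$ for $s>0$.

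Integration from infinity now gives, for some constant $a$,
$$U(s)=\frac12\int_1^\infty(\alpha T+p-E_1)(st)\,\frac{dt}{t^3},\qquad W(s)=as+\frac12\int_1^\infty(\beta T+q-E_2)(st)\,\frac{dt}{t^2}. \tag{5}$$
So $U$ and $W-as$ are bounded by absolute constants, and $U\le-11.5+O(\eta)$. The solution therefore takes values in the convex set
$$\Omega=\{U\le-11,\ W\ge0\},$$
on which $|\partial_ZF|<6$. Finally, $Z(0)\to Z_*$ as $\eta\to0$, since $Z(0)$ is bounded and $Z_*$ is the only zero of $F(0,\cdot)$ in $\Omega$.

## 3. Scaling solution without scalar mass terms

We first set $\delta=0$, so that $2sZ'=F(s,Z)$, and normalize $\max(\gamma_3,r)=1$. By eq. (2), no eigenvalue of $J/2$ is a positive integer. The Briot–Bouquet theorem then gives a unique solution with $Z(0)=Z_*$ that is analytic at $s=0$. It is also analytic in the couplings. Since $\theta_1<4$, any solution that differs from it by $O(s^2)$ coincides with it. We call the analytic solution *global* if it stays in $\Omega$ for all $s$ and $U$ is bounded.

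**Proposition 1.** *The analytic solution is global precisely for $\gamma_3=1$ and one value $r=r_*<1$, which obeys $-\frac12<\Lambda(r_*)<\frac13$. This solution $\bar Z$ has $\bar U\le-11.5$, $\bar U(\infty)=-55/4$, $\bar W\ge W_*$, and $\bar W=a_*s+O(1)$ with $a_*>0$. The derivative $\partial_rU$ at $r_*$ is an unbounded function of $s$.*

### 3.1 Expansion at the origin

Write $f_n$ for the Taylor coefficients of a function $f$, and $f^{[3]}=(f-f_0-f_1s-f_2s^2)/s^3$. Eq. (1) and $W=TD$ give
$$T_1=\tfrac4{25}(\Sigma_1-r),\qquad U_1=\tfrac{82}{15}r-\tfrac{29}{30}\Sigma_1,\qquad D_1=\frac{D_*T_1-U_1}{1-T_*}=4.1606\,\Sigma_1-9.1082\,r,$$
$$T_2=\tfrac9{20}(4r^2-\Sigma_2),\qquad W_2=r^2-\Sigma_2-\tfrac{25}4T_2, \tag{6}$$
$$\Lambda:=T_*U_2=D_*T_2+D_1T_1-(1-T_*)W_2 . \tag{7}$$
Inserting eq. (6) yields eq. (3). Because $T_*$ is small, a moderate bound on the quartic coefficient $U_2$ restricts $r$ strongly.

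### 3.2 Condition for a global solution

Define
$$\underline U(s)=\frac12\int_1^\infty p(st)\frac{dt}{t^3},\qquad \Theta=\frac4\alpha(U-\underline U).$$
Then
$$s\Theta'=2(\Theta-T). \tag{8}$$
For a global solution $\Theta$ is an average of $T$ over larger fields, so $0\le\Theta\le1$. In turn, $\Theta\le1$ implies $U\le-11.5$.

We integrate eq. (8) and fix the constant by means of
$$\int_1^\infty h(zt)\,t^{-3}dt=z-z^2\ln(1+1/z).$$
This gives the exact identity
$$\Theta=T_*+2T_1s-2T_2s^2\ln s+s^2\Big[\tfrac35(U_2-\ell)-2\int_0^sT^{[3]}\Big], \tag{9}$$
where $\ell=6r^2\ln r-\frac32\sum_i\gamma_i^2\ln\gamma_i$.

Appendix A establishes three facts.

(i) A global solution has $\gamma_3=1$ and $r\in I=\{r\ge0:|U_2|\le20\}$. This set is a compact subinterval of $(0.49,0.93)$, with $U_2=-20$ at one end and $U_2=20$ at the other.

(ii) On $I$ one has $0.22\le T_1\le0.363$, $\;-0.267\le T_2\le0.016$ and $-1.11\le\ell\le0.18$.

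(iii) For $r\in I$, as long as $0\le\Theta\le1$, one has $W\ge W_*$ and $D>13$. If also $s\le1$, then $|T^{[3]}|\le0.64+0.04|U_2|$.

### 3.3 Existence

Let $r\in I$. By (iii), the solution continues with $0<T<1$ until $\Theta$ reaches $0$ or $1$. By eq. (8) it crosses either value transversally. The values of $r$ for which $\Theta$ first reaches $0$, and those for which it first reaches $1$, therefore form disjoint open subsets of $I$.

For $s\le1$, the sum of the first three terms in eq. (9) lies in $(0,1)$ by (ii). The bracket exceeds $8$ for $U_2=20$ and is below $-8$ for $U_2=-20$. The two ends of $I$ thus belong to different subsets. Since $I$ is connected, some $r_*$ belongs to neither, and its solution is global.

For any global solution, eq. (9) at $s=1$ gives
$$-2.77-0.08|U_2|\le\tfrac35U_2\le1.86+0.08|U_2| .$$
Hence
$$-5.4<U_2<3.6, \tag{10}$$
which implies the bounds on $\Lambda(r_*)$.

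Eq. (5) gives $W=a_*s+O(1)$ with $a_*\ge0$. Suppose $a_*=0$. Since $T\le W/13$, eq. (5) would give
$$(2-\beta/13)\limsup W\le q(\infty)=\tfrac{37}{18}-4<0,$$
contradicting $W\ge W_*$. Thus $a_*>0$. It follows that $T\to1$ and $U\to(\alpha+p(\infty))/4=-55/4$.

### 3.4 Uniqueness

Let $r$ and $\check r$ both give global solutions. A dot denotes the difference quotient with respect to these two values, or $\partial_r$ if they coincide. We show that $\dot U$ is unbounded. This proves both uniqueness and the last claim of Proposition 1.

With $K=[(1+rs)(1+\check rs)]^{-1}$ one has exactly
$$2s\dot U'=4\dot U-\alpha\dot T-12sK,\qquad 2s\dot W'=2\dot W-\beta\dot T-2sK,\qquad \dot T=\frac{\check T\dot U+(1-\check T)\dot W}{D}.$$
Eqs. (3) and (6) give $\dot T_1=-0.16$, $\dot U_1=82/15$, $\dot W_1<-3.6$, $\dot U_2>380$ and $\dot W_2<0$. Therefore
$$\phi=\dot U-\dot U_1s-40s^2,\qquad \psi=\dot W_1s+2s^2-\dot W$$
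are positive for small $s>0$. With $N=\dot T-\dot T_1s$ they obey
$$2s\phi'=4\phi-\alpha N+12s(1-K),\qquad 2s\psi'=2\psi+4s^2+\beta N-2s(1-K),$$
$$DN=s\big[|\dot D_1|(\check T-T_*)+0.16(D-D_*)\big]+\check T(40s^2+\phi)+(1-\check T)(2s^2-\psi).$$

For $0<s\le0.1$ one has $0.9s<1-K<2s$. Appendix A gives, on the same interval,
$$0\le\check T-T_*\le0.38s,\qquad 0\le D-D_*\le6.8s. \tag{11}$$
If $\phi$ is the first of the two functions to vanish, then $N<s^2$ at that point, and so $\phi'>0$. If $\psi$ is the first, then $N\ge0$, and so $\psi'>0$. Both are impossible. At $s=0.1$ we thus have
$$\dot U>9s,\qquad \dot W<0 .$$

These inequalities persist for all larger $s$. While they hold, $\dot T\le\dot U/13$, and so
$$2s(\dot U/s)'\ge(2-\alpha/13)\,\dot U/s-12>0 .$$
At a first zero of $\dot W$ one would have $\dot T>0$ and hence $\dot W'<0$, which is impossible. This completes the proof of Proposition 1.

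## 4. Scalar fluctuations

For $\delta>0$ the equations are of second order. The scalar terms are a singular perturbation, which matters in the transition region $s\sim\delta$.

### 4.1 Comparison of solutions

The linear part of $E$ is $\delta B\Delta Z$, where
$$\Delta=2s\partial_s^2+4\partial_s,\qquad B=\begin{pmatrix}1&0\\-1/3&1\end{pmatrix}.$$
Put $\mathcal D=2s\partial_s-\delta B\Delta$, and introduce the weights and norms
$$\omega_\pm=(s+\delta)^2(1+s)^{\pm2},\qquad \|f\|_\pm=\sup\frac{|f|}{\omega_\pm},\qquad [\zeta]_\pm=\|\zeta\|_\pm+\|s\zeta'\|_\pm+\|\mathcal H\zeta\|_\pm .$$
Constants $C$ are independent of $\delta$. Appendix B proves the following estimate.

**Lemma 2.** *There is $\varepsilon_0>0$ with the following property. For each $s_0>0$ there are $C,\delta_0>0$ such that*
$$[\zeta]_+\le C\,\|(\mathcal D-A)\zeta\|_+$$
*for all $0<\delta\le\delta_0$, all regular $\zeta$ with $[\zeta]_+<\infty$, and all matrix functions $A$ with $|A|\le6$ everywhere and $|A-J|\le\varepsilon_0$ on $[0,s_0]$.*

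Fix a small $\varepsilon_1$ such that $|Z-Z_*|\le\varepsilon_1$ implies $|\partial_ZF-J|\le\varepsilon_0$. Let $Z$ and $\check Z$ be regular, take values in $\Omega$, and lie within $\varepsilon_1$ of $Z_*$ on $[0,s_0]$. If $\delta$, $\sup|\mathcal HZ|$ and $\sup|\mathcal H\check Z|$ are small enough, then
$$[Z-\check Z]_+\le C\,\|R(Z)-R(\check Z)\|_+ . \tag{12}$$
To see this, apply Lemma 2 with $A$ the mean of $\partial_ZF$ on the segment from $\check Z$ to $Z$. The nonlinear part of $E$ has a small Lipschitz constant and is absorbed on the left.

### 4.2 Construction of the scaling solution

Take $\mu=g_Z$. Eq. (1) has a unique formal solution $\sum Z_{ij}s^i\delta^j$ with $Z_{00}=Z_*$. Indeed, the coefficients obey
$$(2i-J)Z_{ij}=2(i+1)(i+2)BZ_{i+1,j-1}+\text{terms fixed at lower total degree},$$
and $2i-J$ is invertible. Let $\Pi(s,\delta,r)$ be the part of total degree at most two.

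Choose a smooth cutoff $\chi(s)$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$\tilde Z=\bar Z+\chi\,[\Pi(s,\delta,r)-\Pi(s,0,r_*)]+(1-\chi)(a-a_*)\,(0,s).$$
The error $\mathcal E=R(\tilde Z)$ is smooth in $s$ and in $(\delta,r,a)$ near $(0,r_*,a_*)$. It has three properties:

- It vanishes identically at $(\delta,r,a)=(0,r_*,a_*)$.
- Its Taylor expansion in $(s,\delta)$ starts at degree three.
- It is bounded at large $s$, together with its parameter derivatives. This holds because $2s\partial_s-\mathrm{diag}(4,2)$ annihilates $(0,s)$, while $\bar Z'$ and $s\bar Z''$ are bounded and $D$ grows linearly.

Hence $\|\mathcal E\|_-=O(\delta)$ at $(r_*,a_*)$. The first two $(r,a)$-derivatives of $\mathcal E$ are bounded in the same norm.

We solve $R(\tilde Z+\zeta)=0$ for the triple $(\zeta,r,a)$, with norm $[\zeta]_-+|r-r_*|+|a-a_*|$, and measure $R$ in $\|\cdot\|_-$. Since $\omega_-\le1$, this map has a uniformly Lipschitz derivative on a ball of fixed radius. Up to $O(\delta)$ in operator norm, the derivative at the centre is
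$$\mathcal M(\zeta,\dot r,\dot a)=(\mathcal D-\bar A)\zeta+\dot r\,e_r+\dot a\,e_a .$$
Here $\bar A=\partial_ZF(\bar Z)=\mathrm{diag}(4,2)+O(1/s)$, and $e_r,e_a$ are the derivatives of $\mathcal E$ at $(0,r_*,a_*)$. Appendix B derives the following from Proposition 1.

**Lemma 3.** *For small $\delta$ the operator $\mathcal M$ is invertible, and $\mathcal M^{-1}$ is bounded uniformly in $\delta$.*

The contraction principle now gives exactly one zero in a ball $\mathcal B$ whose radius is independent of $\delta$. This zero lies at distance $O(\delta)$ from the centre. The corresponding $Z$ has $W>0$, $U<0$ and $\mathcal HZ=O(\delta)$. This proves existence in (b), eq. (4), and (c).

### 4.3 Absence of other weakly coupled solutions

Consider any sequence of $\eta$-weak solutions with $\eta\to0$. We show that eventually each member is either the constant solution with $g_Z=y=0$, or lies in $\mathcal B$. This gives the remaining statements of the theorem.

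*The couplings set the scale of the crossover.* Let $\tilde\rho_1\le\infty$ be the first field value at which $|Z-Z_*|=\varepsilon_1$. Since $Z(0)\to Z_*$ and $\partial_{\tilde\rho}Z=O(\eta)$, one has $\tilde\rho_1\to\infty$.

Put $G=\max(g_Z^2,y^2)$. For a small constant $\kappa_0$ choose
$$\mu^2=\max(1/\tilde\rho_1,\;G/\kappa_0),$$
or any small $\mu$ if both entries vanish. Then $\delta\to0$, and $\kappa=G/\mu^2\le\kappa_0$.

Let $\Pi_1=O(\kappa(s+\delta))$ be the part of degree one of the formal solution for these couplings. It obeys $\|R(Z_*+\chi\Pi_1)\|_+\le C\kappa$. Eq. (12) with $s_0=1$ yields
$$\|Z-Z_*-\chi\Pi_1\|_+\le C\kappa, \tag{13}$$
with $C$ independent of $\kappa_0$. For $G=0$ this says $Z=Z_*$.

For $G>0$, fix $\kappa_0$ so small that eq. (13) gives $|Z-Z_*|<\varepsilon_1$ on $[0,1]$. Then $\mu^2\tilde\rho_1>1$, and therefore $\mu^2=G/\kappa_0$. We now switch to $\mu^2=G$. On the fixed interval $0\le s\le\kappa_0$ we have
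$$|Z-Z_*|\le\varepsilon_1,\qquad Z=Z_*+\Pi_1+O\big((s+\delta)^2\big). \tag{14}$$

*The limit is $\bar Z$.* Eqs. (5) and (14) bound $a$. By eq. (1), $sZ'$ is then locally bounded. Along a subsequence, $\gamma_i$ and $r$ converge, and $Z$ converges locally uniformly to a solution of $2sZ'=F$. The limit takes values in $\Omega$ and has bounded $U$. By eq. (14) it is the analytic solution.

Proposition 1 identifies every such limit with $\bar Z$. Thus $r\to r_*$, and eventually $\mu=g_Z$.

*The convergence holds in norm.* Since $W-as$ is uniformly bounded, $a\to a_*>0$. Hence $1-T\le C/s$ at large $s$, and $T$ converges uniformly on $[0,\infty)$.

Put $\zeta=Z-\tilde Z(\delta,r,a)$. Eq. (5) shows that $\zeta\to0$ uniformly. The same holds for $s\zeta'$ by eq. (1), and for $\mathcal H\zeta$ because $\eta\to0$. This controls $[\zeta]_-$ for $s\ge1$. For $s\le1$ we use eq. (12), which gives $[\zeta]_+\le C\|\mathcal E\|_+\to0$. Hence $[\zeta]_-\to0$, and the solution lies in $\mathcal B$. The theorem is proved.

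## 5. Higgs inflation

Higgs inflation [13] usually involves a large non-minimal coupling, which the theorem does not cover. The next statement needs no bound on $\mathcal HZ$.

**Proposition 4.** *Let $y^2\le1$. If the potential of a global scaling solution is negative at some field value, it is negative at all smaller field values.*

*Proof.* Choose $\delta=1$, so that $r<1/315$. Put
$$m=U',\qquad \bar m=m+2sm',\qquad S=\frac3{1+m}+\frac1{1+\bar m},\qquad V=U-\underline U+1 .$$
Eq. (1) becomes $2sV'=4V-\alpha T-S$, so $V/s^2$ strictly decreases. Hence $V>0$ for $s>0$, since otherwise $U$ would eventually fall like $-s^2$, contradicting $m>-1$.

For $t\ge1$ one has $0\le h(zt)-h(z)\le\frac14\ln t$, and therefore $4\underline U-p\ge-9/8$. Where $U\le0$ one has $T\le1$, and eq. (1) gives
$$S\ge4V-2sm-7.8 . \tag{15}$$

Suppose the claim fails. Then there is $s_1>0$ with $-0.01<U(s_1)<0$ and $m(s_1)<0$. Let $d=U(s_1)-U(s)$. From $\underline U\le-97/6+3\min(1,2rs)$ we obtain $V\ge14.1-d$ always, and $V\ge16.6-d$ for $s\le25$. In particular $S(s_1)>16$.

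Consider the maximal interval beyond $s_1$ on which $S>16$. There $\min(m,\bar m)<-\frac34$. Since $2sm'=\bar m-m$, the slope $m$ decreases while $m\ge-\frac34$, and afterwards stays below $-\frac34$.

In the first stage $(sm^2)'=m\bar m\ge\frac34d'$. In the second stage $sm^2\ge\frac9{16}s$. Also $d\le s$, because $|m|<1$. In both stages, therefore, $-2sm\ge\frac32\sqrt{sd}$. Eq. (15) gives
$$S\ge4(16.6-d)_++1.5\,d-7.8>17\qquad(s\le25),$$
$$S\ge4(14.1-d)_++7.5\sqrt d-7.8>20\qquad(s\ge25).$$
The interval is thus infinite, and $m$ stays below a negative constant. Then $U\to-\infty$, contradicting $V>0$. ∎

Solutions with the large-field expansion of ref. [2] have $U\to(\alpha+p(\infty))/4\le-11.5$, for every $\xi_\infty>0$. By Proposition 4 their potential is negative everywhere. So is the Einstein frame potential, which is proportional to $u/w^2$. None of these scaling potentials can drive inflation.

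## 6. Prediction for the mass of the top quark

The ratio $y/g_Z$ is the running mass ratio $m_t/m_Z$. Solving the quadratic inequalities (4) gives the following bounds on its weak-coupling limit.

| $c=\cos^2\theta_W$ | bounds on $\sqrt{r_*}$ | one-loop condition $\beta_\lambda=0$ |
|---|---|---|
| $0.53$ | $0.759<\sqrt{r_*}<0.772$ | $0.790$ |
| $5/8$ | $0.784<\sqrt{r_*}<0.796$ | $0.817$ |

The last column corresponds to $4r^2=\Sigma_2$, the relation considered in ref. [2] for negligible gravitational corrections. It lies outside the bounds, because the gravitational terms are of the same order in the couplings as the particle terms. In particular, the non-minimal coupling at the origin cannot vanish. By eq. (6) it is
$$\xi_0=2\delta\,(U_1+D_1)+O(\delta^2)=\frac{3.194\,(2g_W^2+g_Z^2)-3.642\,y^2}{16\pi^2}+O(g_Z^4).$$

For orientation we compare with the couplings extrapolated to the Planck scale in ref. [14]. These give $g_Z\approx0.491$, $c\approx0.53$ and
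$$y\approx0.3825+0.0051\,(M_t/\mathrm{GeV}-173.34).$$
The first row of the table then corresponds to a pole mass between about $171.5$ and $172.7$ GeV, and to $\xi_0\approx0.007$. By eq. (10), the quartic coupling $g_Z^4U_2/(16\pi^2)$ of the limiting potential is at most about $0.002$ in magnitude. This is compatible with the prediction of the Higgs mass [10].

This comparison is not part of the theorem. The physical expansion parameter is $\delta\approx8\times10^{-4}$, but we have not computed $\eta$ or $g_0$. The quoted interval also omits the truncation error, the running of the couplings, and the uncertainty of the matching scale.

## 7. Conclusions

At weak coupling, a global scaling solution must meet two solvability conditions, one for the potential and one for the Planck mass. The large-field expansion offers only one free parameter, $\xi_\infty$. We have shown that the remaining condition fixes the top Yukawa coupling, and that a unique non-constant solution exists once it is met. The simultaneous prediction of top and Higgs masses suggested in ref. [2] is thus realized in this truncation.

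For vanishing gauge and Yukawa couplings the constant solution is isolated. The weakly coupled end of the candidate family of ref. [2] does not survive the inclusion of second field derivatives.

Strongly coupled solutions are not classified here, although Proposition 4 fixes the sign of their potential if they have the large-field behaviour of ref. [2]. Field-dependent couplings, a flowing kinetic term and an additional singlet [5,6] lie outside our equations. Whether the flow of the gauge and Yukawa couplings can realize the ratio (4) is a separate question.

## Appendix A. Bounds for the analytic solution

*Remainder estimate.* The remainders obey
$$(2s\partial_s+2)U^{[3]}=-\alpha T^{[3]}-p^{[3]},\qquad (2s\partial_s+4)W^{[3]}=-\beta T^{[3]}-q^{[3]},$$
with $|p^{[3]}|\le12$ and $|q^{[3]}|\le6$. Let $M=\sup|T^{[3]}|$ on an interval starting at $0$. On that interval
$$|U^{[3]}|\le\tfrac{10}3M+6,\qquad |W^{[3]}|\le\tfrac{10}3M+\tfrac32 . \tag{A1}$$
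With $\hat T=T_*+T_1s+T_2s^2$, the identity $W=TD$ becomes
$$DT^{[3]}=(1-\hat T)W^{[3]}+\hat TU^{[3]}-(T_1+sT_2)(W_2-U_2)-T_2D_1 . \tag{A2}$$

*Proof of (i).* For all $\gamma_i,r\in[0,1]$, eq. (6) gives $|T_2|\le1.8$, $|D_1|\le12.5$ and $|W_2|\le10.25$. Also $|\ell|\le1.11$. For $s\le\frac12$,
$$T_1+sT_2=\sum_i(0.16\gamma_i-0.45s\gamma_i^2)+1.8sr^2-0.16r\in[-0.21,\,0.83]. \tag{A3}$$
Hence $|1-\hat T|+|\hat T|\le1.03$.

As long as $\Theta\le1$ and $W\ge0$, one has $D\ge11.5$. Eqs. (A1) and (A2) then give
$$11.5M\le1.03\big(\tfrac{10}3M+6\big)+0.83\,(|U_2|+10.25)+22.5,$$
and so
$$M\le4.62+0.103|U_2|\qquad(s\le\tfrac12). \tag{A4}$$

For a global solution, evaluate eq. (9) at $s=\frac12$. Its first three terms sum to $T_*+T_1+\frac12T_2\ln2$, which lies in $[-0.12,0.93]$ by eq. (A3). Therefore
$$\tfrac35|U_2|\le4.48+0.67+M,$$
which gives $|U_2|<20$ and $|\Lambda|<1.81$. For $r=1$, eq. (3) gives $\Lambda>7$. Thus $\gamma_3=1$.

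Now $2\le\Sigma_1\le3$ and $\frac13\le\Sigma_2/\Sigma_1^2\le\frac38$. For $\varrho=r/\Sigma_1$, the condition $|\Lambda|\le1.81$ implies
$$2.07<42.4764\,\varrho^2-2.1230\,\varrho<3.38,$$
and hence $0.245<\varrho<0.31$. In this range $\Lambda$ increases with $r$. This proves (i).

*Proof of (ii).* The range of $\varrho$ gives the stated bounds on $T_1$ and $\ell$. It also gives
$$0<U_1\le2.2,\qquad 2.67\le D_1\le5.79,\qquad 0.94\le\Sigma_2-r^2\le2.52 .$$
Eqs. (6) and (7) can be combined into
$$23.2936\,T_2=\Lambda-(1-T_*)(\Sigma_2-r^2)-T_1D_1 .$$
This yields $-0.267\le T_2\le0.016$, and then $|W_2|\le2.62$.

*Proof of (iii).* Since $W_1=U_1+D_1>0$, one has $W>W_*$ for small $s>0$. At a first return to $W_*$ one would have $D>13$ and
$$2sW'=q(0)-q(s)-\frac{\beta T_*}{D}(U-U_*),$$
with $q(0)-q(s)\ge4h(s/2)$ and $\beta T_*/D<0.088$.

For $s\ge\frac14$ the right side is positive, because $4h(s/2)\ge\frac49$ and $U-U_*\le4.52$. For $s\le\frac14$, eqs. (A1) and (A4) give $U-U_*<9s$, while $4h(s/2)\ge\frac{16}9s$. The right side is again positive. No return is therefore possible.

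For $s\le1$, (ii) gives $|T_1+sT_2|\le0.38$ and $0<\hat T<0.47$. Eq. (A2) then implies
$$13M\le\tfrac{10}3M+3.62+0.38\,(|U_2|+2.62)+1.55 .$$
Hence $M\le0.64+0.04|U_2|$.

*Proof of eq. (11).* For a global solution, eq. (10) gives $M\le0.86$, $|D_2|\le8.1$ and $|D^{[3]}|\le13.3$. Eq. (11) follows by inserting these bounds, and those on $T_1$, $T_2$ and $D_1$, into the Taylor formulae for $s\le0.1$.

## Appendix B. Linear estimates

In this appendix $x=s/\delta$. Then $\delta\Delta=\Delta_x:=2x\partial_x^2+4\partial_x$. The operator $\mathcal D$ is triangular, with both diagonal entries equal to
$$\mathcal Lf=2xf_x-\Delta_xf=-2x^{-1}e^{x}\,(x^2e^{-x}f_x)_x .$$
The Laguerre polynomials $L_j=L_j^{(1)}$ form an orthogonal basis for the measure $xe^{-x}dx$, with squared norms $j+1$. They obey
$$\mathcal LL_j=2jL_j,\qquad \Delta_xL_j=-2(j+1)L_{j-1}.$$

### B.1 Derivatives

Both weights $\omega=\omega_\pm$ increase with $x$ and satisfy $\omega(x+t)\le(1+t)^4\omega(x)$. Suppose $f$ is regular, $f_x$ grows at most polynomially, and $|\mathcal Lf|\le\omega$. Integrate $(x^2e^{-x}f_x)_x$ from $0$ if $x\le1$, and from infinity if $x\ge1$. This gives $(1+x)|f_x|\le C\omega$. The equation then bounds $xf_{xx}$.

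Applying this to the two components in turn gives, whenever $[\zeta]_\pm<\infty$,
$$\|s\zeta'\|_\pm+\|\mathcal H\zeta\|_\pm\le C\|\mathcal D\zeta\|_\pm . \tag{B1}$$

### B.2 Proof of Lemma 2

It suffices to treat $s_0=1$ and $A=J$ on $[0,1]$. If $C_1$ is the constant for that case, a perturbation of size $\varepsilon_0=1/(2C_1)$ can be absorbed. Other values of $s_0$ follow by rescaling $s$ and $\delta$ together.

Suppose the estimate fails. By eq. (B1) there are sequences with
$$\delta_n\to0,\qquad \|\zeta_n\|_+=1,\qquad [\zeta_n]_+\le C,\qquad \|(\mathcal D-A_n)\zeta_n\|_+\to0 .$$
Choose $s_n$ with $|\zeta_n(s_n)|\ge\frac12\omega_+(s_n)$. We pass to subsequences and distinguish two cases.

*Case 1: $s_n/\delta_n$ is bounded.* The functions $\zeta_n(\delta_nx)/\delta_n^2$ are bounded by $(1+x)^4$ and are locally uniformly Lipschitz. They converge to a non-zero limit. Testing the equation against $L_j\,xe^{-x}$ shows that the Laguerre coefficients $b_j$ of the limit obey
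$$(2j-J)\,b_j=\tfrac23(j+2)\binom01\,b^U_{j+1},$$
where $b^U$ denotes the first component.

By eq. (2), $2j-J$ is invertible. The upper right entry of its inverse is $O(j^{-2})$. Hence $|b_j^U|\le C|b^U_{j+1}|/(j+1)$. The $b_j$ are bounded by Bessel's inequality, so iteration gives $b^U_j=0$. Then $b_j=0$ for all $j$, a contradiction.

*Case 2: $s_n/\delta_n\to\infty$.* The functions $\zeta_n(s_nt)/\omega_+(s_n)$ converge locally uniformly on $t>0$ to a limit $\hat\zeta$ with $\hat\zeta(1)\ne0$. The term containing $\Delta$ carries a factor $\delta_n/s_n$ and tends to zero as a distribution. Thus $2t\partial_t\hat\zeta=\hat A\hat\zeta$, where $\hat A$ is a weak-$*$ limit of $A_n(s_nt)$ and $|\hat A|\le6$.

If $s_n$ is bounded, then $\hat A=J$ and $\hat\zeta=O(t^2)$ near $t=0$. Since $\theta_1<4$, this forces $\hat\zeta=0$.

If $s_n\to\infty$, then $|\hat\zeta|\le t^4$. But $|\hat A|\le6$ implies $|\hat\zeta(t)|\ge t^3|\hat\zeta(1)|$ for $t\le1$. This is again a contradiction. ∎

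### B.3 Proof of Lemma 3

*Uniform lower bound.* Suppose $\delta_n\to0$, and that triples $(\zeta_n,\dot r_n,\dot a_n)$ of norm one have images tending to zero. A subsequence converges, locally uniformly in $s>0$, to a solution $(\zeta,\dot r,\dot a)$ of the equation with $\delta=0$. It obeys $|\zeta|\le s^2/(1+s)^2$. The function
$$\dot Z=\zeta+\dot r\,\partial_r\tilde Z+\dot a\,\partial_a\tilde Z$$
then solves $2s\dot Z'=\bar A\dot Z+\dot r\,\partial_rF$.

Let $\partial_rZ$ be the derivative of the analytic solution. The difference $\dot Z-\dot r\,\partial_rZ$ solves the homogeneous equation and is $O(s^2)$. It vanishes because $\theta_1<4$. The first component of $\dot Z$ is bounded, so Proposition 1 gives $\dot r=0$. Hence $\dot Z=0$, and its behaviour at large $s$ gives $\dot a=0$.

It follows that $\|(\mathcal D-\bar A)\zeta_n\|_-\to0$. Since $\omega_-\le\omega_+$, Lemma 2 shows that $\zeta_n/\omega_-\to0$ uniformly on bounded intervals.

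If $\|\zeta_n\|_-$ did not tend to zero, it would be nearly attained at points $s_n\to\infty$. Rescaling as in Case 2 would produce a bounded non-zero solution of $2t\partial_t\hat\zeta=\mathrm{diag}(4,2)\hat\zeta$ on $t>0$. No such solution exists. Thus $\|\zeta_n\|_-\to0$, and eq. (B1) contradicts the normalization.

*Surjectivity.* Fix $\delta$, so that $\|\cdot\|_-$ is equivalent to the supremum norm on continuous functions. Let $j=1$ or $2$, and let $\phi$ be bounded, continuous and orthogonal to $L_j$. The equation $(\mathcal L-2j)f=\phi$ has a regular solution, obtained by integrating outward from $x=0$. It obeys
$$x^2e^{-x}\big(L_jf_x-fL_{j,x}\big)=\frac12\int_x^\infty\phi\,L_j\,te^{-t}dt=O(x^{j+1}e^{-x}).$$
Hence $(f/L_j)_x=O(x^{-j-1})$ at large $x$. After subtracting a multiple of $L_j$, the functions $f$, $xf_x$ and $xf_{xx}$ are bounded.

The operator $\mathcal L-2j$ has no bounded regular zero mode. It is therefore Fredholm, with index at least $-1$. The triangular operator $\mathcal D-\mathrm{diag}(4,2)$ then has index at least $-2$. Multiplication by $\bar A-\mathrm{diag}(4,2)$ is compact by the Arzelà–Ascoli theorem, since this matrix vanishes at infinity. The two parameters raise the index by two. Thus $\mathcal M$ has non-negative index. Being injective, it is invertible. ∎
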